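\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\Fuk}{\mathcal{F}uk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
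\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The closed-open map and families of loops]{The closed-open string map for Lagrangians invariant under families of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a monotone Lagrangian preserved by a family of Hamiltonian loops, we relate the image of the family's Seidel element under the closed-open map, with any number of inputs, to the class of its orbits in the homology of the based loop space. When this homology is finite over the orbit classes, the closed-open map identifies the Hochschild cohomology of the Lagrangian with a summand of quantum cohomology.

This applies to monotone Lagrangian orbits of all compact connected groups, with any stabiliser and in any characteristic, and we determine which summands they split-generate. For example, real Grassmannians split-generate the Fukaya categories of complex ones in characteristic two.
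\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview of main results}
Fix a closed monotone symplectic manifold $X$ and a closed connected monotone Lagrangian $L\subset X$ of minimal Maslov number at least $2$. We work over an algebraically closed field $\K$. Outside characteristic $2$ we take $L$ to be oriented and spin. In characteristic $2$ it may be non-orientable, and Fukaya categories are then ungraded. All local systems have finite rank.

The count of Maslov index $2$ disks, weighted by the monodromy of an irreducible local system $\E$, is a parallel endomorphism of $\E$, hence a scalar $w(\E)$. The irreducible local systems with $w(\E)=w$ form a full subcategory $\LL_w$ of the monotone Fukaya category $\Fuk(X)_w$. Our subject is the closed-open string map
$$\CO^*\colon QH^*(X)\to HH^*(\LL_w),$$
whose injectivity implies split-generation \cite{Ab10,She16}. We write $\CO^k$ for its term with $k$ inputs.

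Suppose a Hamiltonian loop $\gamma$ preserves $L$. Tonkonog \cite{To} evaluated $\CO^0$ on the Seidel element $S(\gamma)$, and also $\CO^1$ for inputs of degree one. From this he derived a sufficient condition for $\CO^*(S(\gamma)*Q)$ and $\CO^*(Q)$ to be linearly independent \cite[Theorem~1.7]{To}, and he conjectured a formula for the higher terms. Smith \cite{Sm26} showed that this condition is the first-order case of a criterion using Floer cohomology with coefficients in a completion of $\K[H_1(L)]$. His criterion is sharp for tori, and proves split-generation for real toric Lagrangians. By another route, Evans and Lekili \cite{EL19} proved that a \emph{free} Lagrangian orbit of a compact group $G$ split-generates every summand in which it is non-zero, provided that $\chr\K$ is not a torsion prime of $H^*(G;\Z)$.

In this paper the single loop is replaced by a family of loops, and $H_1(L)$ by the Pontryagin algebra $H_*(\Omega L)$. Under a topological finiteness condition this determines both the kernel and the image of $\CO^*$. For Lagrangian orbits the condition always holds, so both hypotheses of Evans and Lekili can be removed. Here are two examples.

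\begin{proposition}\label{prop:flags}
Let $\chr\K=2$. Let $X$ be a monotone manifold of partial flags in $\C^n$, $n\ge3$, with minimal Chern number at least $2$, and let $L$ be its real locus. Then $\CO^*\colon QH^*(X)\to HH^*(L,L)$ is an isomorphism, and $L$ split-generates $\Fuk(X)_{w(L)}$. In particular, $Gr_\R(k,n)$ split-generates $\Fuk(Gr_\C(k,n))_0$.
\end{proposition}

\begin{proposition}\label{prop:chiang}
Let $L\subset\C P^3$ be the Chiang Lagrangian. If $\chr\K$ is $2$ or $5$, then $\LL_w$ split-generates $\Fuk(\C P^3)_w$ for every $w$. In all other characteristics, every object of every $\LL_w$ has zero Floer cohomology.
\end{proposition}

The case of projective spaces in Proposition~\ref{prop:flags} goes back to \cite{To}. In Proposition~\ref{prop:chiang}, characteristic $5$ was treated in \cite{EL15}, and Konstantinov \cite{Ko} found a local system of rank two with non-zero Floer cohomology in characteristic $2$.

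We now state the main theorem. Its notation is explained immediately afterwards.

\begin{theorem}\label{th:main}
Let $\sigma$ be a $d$-dimensional family of Hamiltonian loops preserving $L$.
\begin{enumerate}
\item[(a)] Let $\A\subset\LL_w$ be a full subcategory with finitely many objects. Then $(-1)^\epsilon\CO^*(S(\sigma))\in HH^*(\A)$ is the value at $T=1$ of a class $\sigma^\sharp\in HH^{-d}(\A_T)$, whose value at $T=0$ acts on the module $V$ by $\Theta(z(\sigma))$.

\item[(b)] Let $\A$ consist of one rank one local system $\rho$, with $HF^*(L,L)\ne0$. Put $\lambda=(-1)^\epsilon\rho(l)$ if $d=0$, and $\lambda=0$ otherwise. Then $\CO^0(S(\sigma))=\lambda\cdot1_L$. Moreover, let $Q\in QH^*(X)$, and suppose that no $a\in HF^*(L,L)$ satisfies
\begin{equation}\tag{$*$}
[a,y]=\langle\bar y,l_\sigma\rangle\cdot\CO^0(Q)\quad\text{for all }y\in H^{d+1}(\A_T).
\end{equation}
Then $\CO^*((S(\sigma)-\lambda)*Q)\ne0$.

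\item[(c)] Suppose that there are families $\sigma_1,\dots,\sigma_r$ of Hamiltonian loops preserving $L$ such that
\begin{equation}\tag{F}
H_*(\Omega L)\text{ is a finitely generated module over }\K[z(\sigma_1),\dots,z(\sigma_r)].
\end{equation}
Then only finitely many irreducible local systems on $L$ have non-zero Floer cohomology. For each $w$, let $e_w$ be the sum of the primitive idempotents $e\in QH^*(X)$ such that $\CO^0(e)\neq0$ on some object of $\LL_w$. Then $\CO^*$ vanishes on $(1-e_w)QH^*(X)$ and restricts to an isomorphism
$$e_wQH^*(X)\xrightarrow{\ \cong\ }HH^*(\LL_w).$$
Furthermore, $\LL_w$ split-generates the summand of $\Fuk(X)_w$ defined by $e_w$.
\end{enumerate}
\end{theorem}

Let $\G$ be the group of Hamiltonian diffeomorphisms preserving $L$. A \emph{family of loops} is a smooth map $\sigma\colon B\to\Omega\G$, $b\mapsto\{\gamma_{b,t}\}_{t\in[0,1]}$, where $B$ is a closed connected oriented $d$-manifold. Its Seidel element $S(\sigma)\in QH^*(X)$ was defined by Savelyev \cite{Sav}. It counts pairs consisting of $b\in B$ and a holomorphic section of the fibration over $S^2$ with clutching function $\gamma_b$.

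The orbits of a base point $q\in L$ form a cycle of loops, with class $z(\sigma)\in H_d(\Omega L)$. They sweep out a class $l_\sigma\in H_{d+1}(L)$, and $l\in\pi_1(L)$ is the class of any one of them. The sign $(-1)^\epsilon$ compares the spin structure with the framing of an orbit given by $d\gamma_{b,t}$. The bracket in $(*)$ is the graded commutator in $HF^*(L,L)$.

The category $\A_T$ is the $\Z$-graded version of $\A$ over $\K[T]$, in which the exponent of $T$ records the Maslov index. Its reduction $\A_0$ at $T=0$ is equivalent to the category of cochains on $L$ with local coefficients, and $\bar y\in H^*(L)$ denotes the reduction of $y$. Taking fibres at $q$ defines an $\A_0$-module $V$ with a commuting action of $C_*(\Omega L)$. This action gives the map
$$\Theta\colon H_d(\Omega L)\to\Ext^{-d}_{\A_0}(V,V).$$
For simply connected $L$ it is Adams' isomorphism $H_{-*}(\Omega L)\cong\Ext^*_{C^*(L)}(\K,\K)$, and over $\C$ it is given by Chen's iterated integrals.

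In rank one, part (a) determines up to coboundary the terms $\CO^k(S(\sigma))(x_k,\dots,x_1)$ with $\sum(|x_i|-1)=d$, for every $k$; disks of positive Maslov index cannot contribute to these. The case $d=0$ yields the formula conjectured by Tonkonog, in the de Rham model (Corollary~\ref{cor:conj}). Part (b) with $d=0$ is \cite[Theorem~1.7]{To}. Part (c) replaces a sufficient condition by an exact answer: the classes $\CO^*(Q_i)$ are linearly independent if and only if the classes $e_w*Q_i$ are.

Without (F) we do not determine the kernel of $\CO^*$. Some hypothesis is certainly needed in (c), since a torus at a non-isolated critical point of its superpotential has infinite-dimensional Hochschild cohomology \cite{Sm26}.

\smallskip
{\it Outline of proof.} A family version of a theorem of Charette and Cornea \cite{CC} represents $\CO^*(S(\sigma))$ by disks with twisted incidence conditions. At $T=0$ these reduce to Morse flow trees attached along the orbits, which we identify with $\Theta$. For (c), note that the classes $S(\sigma_i)$ satisfy polynomial equations, because $QH^*(X)$ is finite-dimensional. We form the Koszul complex of these equations on the diagonal bimodule. It is perfect at $T=0$ by (a) and (F), hence perfect over $\K[T]$, and at $T=1$ it contains the diagonal as a summand. The use of Koszul complexes and nilpotence for split-generation comes from \cite{EL19}; for the algebraic pattern see \cite{DGI}.

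\subsection{The split-generation criterion}
An $A_\infty$ category is \emph{smooth} if its diagonal bimodule is perfect. We use the following automatic generation theorem of Ganatra \cite{Ga} and Sanda \cite{Sa}; for this form see Smith \cite{Sm24}.

\begin{theorem}\label{th:auto}
Let $\A\subset\Fuk(X)_w$ be a smooth full subcategory. There is an idempotent $e\in QH^*(X)$ such that $\CO^*\colon QH^*(X)\to HH^*(\A)$ is onto with kernel $(1-e)QH^*(X)$, and $\A$ split-generates the summand of $\Fuk(X)_w$ defined by $e$.
\end{theorem}

We recall the argument. The open-closed map $\OC$ is a $QH^*(X)$-module map, dual to $\CO^*$ \cite[Section~2]{She16}. Up to sign, it takes the Mukai pairing to the Poincar\'e pairing \cite[Appendix~B]{Ga}. The Mukai pairing of a smooth proper category is non-degenerate. Hence $\OC$ is injective, and its image is an ideal complementary to the orthogonal ideal $\ker\CO^*$. This image is generated by an idempotent $e$, and Abouzaid's criterion applies.

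The same curve counts prove these properties for local systems of higher rank, with weights given by parallel transport \cite{Ab12,Ko}, and for ungraded categories in characteristic $2$ \cite{AC,Sm26}. As usual, when several Lagrangians are compared we assume that their fundamental groups map trivially to $\pi_1(X)$.

\subsection{$\CO^*$ for homogeneous Lagrangians}
Let a compact connected Lie group $G$ act on $X$ in a Hamiltonian way. The group $H_*(\Omega G;\Z)$ has a basis of smooth families \cite{BS}, and $S$ extends to a ring map $H_*(\Omega G)\to QH^*(X)$ \cite{Sav}. Let $\I\subset QH^*(X)$ be the ideal generated by the image of $H_{>0}(\Omega G)$.

\begin{theorem}\label{th:homog}
Suppose that $L$ is an orbit of $G$. Then condition \textup{(F)} holds. Moreover, a primitive idempotent $e\in QH^*(X)$ occurs in some $e_w$ if and only if the ideal $e\I$ is nilpotent. Thus the common kernel of the maps $\CO^*\colon QH^*(X)\to HH^*(\LL_w)$, $w\in\K$, is $\bigcap_m\I^m$.
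\end{theorem}

If $L$ is orientable, then $e_w$ lies in the generalised $w$-eigenspace of $c_1(X)*-$, see \cite[Section~1.2]{To}. In that case the theorem says that $\bigoplus_wHH^*(\LL_w)$ is the $\I$-adic completion of $QH^*(X)$. In particular, whether $L$ carries any local system with non-zero Floer cohomology can be decided without counting disks.

\subsection{Split-generation in the two examples}

\begin{proof}[Proof of Proposition~\ref{prop:flags}]
The real locus is an orbit of $SO(n)\subset SU(n)$. Its fundamental group is a finite $2$-group, so $L$ is monotone and its only irreducible local system is the trivial one. Doubling disks shows that its Maslov indices are multiples of the minimal Chern number. For a Grassmannian that number is $n\geq3$, so $w(L)=0$.

By Theorems~\ref{th:main}(c) and~\ref{th:homog}, it suffices to show that $\I=0$. Since $S$ factors through $H_*(\Omega SU(n))$, we show that $H_*(\Omega SO(n))\to H_*(\Omega SU(n))$ vanishes in positive degrees. The target injects into $H_*(\Omega SU)=H_*(BU)$ \cite{Bo}. By Bott's fibration $\Omega O\simeq O/U\to BU\to BO$, the map $\Omega SO\to BU$ classifies a complex bundle whose underlying real bundle is stably trivial. Its Chern classes reduce modulo $2$ to Stiefel--Whitney classes, so they vanish over $\K$. As Chern classes generate $H^*(BU)$, the claim follows.
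\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chiang}]
Here $L$ is an orbit of $SU(2)$ in $\mathbb P(\mathrm{Sym}^3\C^2)$, and $H_*(\Omega SU(2))=\K[\beta]$ with $|\beta|=2$. The class $\beta$ defines a rank $4$ bundle on $S^2\times S^2$. Up to sign, its second Chern number is the Dynkin index of $\mathrm{Sym}^3\C^2$, which is $10$.

For degree reasons $S(\beta)$ is a multiple of the point class. The coefficient counts degree one line subbundles in this family of bundles on $S^2$. This is the algebraic number of jumping lines, which is the second Chern number. The point class is invertible in $QH^*(\C P^3)$, so $\I$ is generated by $10$. Now apply Theorems~\ref{th:main}(c) and~\ref{th:homog}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}
We use the pearl model of the Fukaya category; see \cite{BC,Cha}, \cite[Section~4]{She11} and \cite{AD}. We take as given its transversality, gluing and orientation theory for moduli spaces of dimension at most one, and its equivalence with the model of \cite{She16}, compatibly with $\CO^*$. The moduli spaces below are of the same kind, with extra finite-dimensional parameters.

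Choose a Morse function $f$ on $L$ with a single minimum. Let $N\ge2$ be an integer dividing all Maslov indices, taken even when $L$ is oriented, and put $|T|=N$. Then $\A_T(\E,\E')$ is the Morse complex of $f$ with coefficients in $\Hom(\E,\E')\otimes\K[T]$. The operations count holomorphic disks joined by flow lines, weighted by parallel transport and by $T^{\mu/N}$, where $\mu$ is the total Maslov index.

We use no Hamiltonian terms. Regularity comes from domain-dependent almost complex structures on the disks, and from perturbations of the gradient field on the edges which depend only on the underlying metric tree. Thus each disk is constant or has positive Maslov index, and $\A_0$ counts Morse flow trees.

Deleting a sphere bubble, or a disk bubble with one special point, lowers the index by at least two. Such bubbles therefore do not occur in moduli spaces of dimension at most one. The only exception is the differential between two local systems, whose square is $\pm(w(\E)-w(\E'))T$.

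\begin{lemma}\label{lem:orth}
If $w(\E)\ne w(\E')$, then $H^*(L;\Hom(\E,\E'))=0$.
\end{lemma}
\begin{proof}
There are Maslov index $2$ disks, so $N=2$. Write the differential as $d_0+Td_1+\cdots$. Then $d_0d_1+d_1d_0$ is a non-zero scalar, so the Morse differential $d_0$ is acyclic.
\end{proof}

\subsection{The theorem of Charette and Cornea in families}
The closed-open map counts pearly trees with a distinguished disk carrying an interior marked point. Identify this disk with the unit disk $D$, so that the marked point is $0$ and the outgoing edge is attached at $1$. The incoming edges are then attached at points $e^{2\pi it_j}$ with $0<t_1<\dots<t_m<1$.

Define a Hochschild cochain $\sigma^\sharp$ by counting rigid pairs consisting of $b\in B$ and such a pearly tree, with the following changes on the distinguished disk $u\colon(D,\bd D)\to(X,L)$:
\begin{itemize}
\item the interior marked point is unconstrained;
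\item at $e^{2\pi it}$, the almost complex structure is the pull-back of the usual one by $\gamma_{b,t}$;
\item incidence conditions and parallel transport use the path $t\mapsto\gamma_{b,t}(u(e^{2\pi it}))$.
\end{itemize}
The Maslov index and the orientation are computed from $u$ itself. There is still no Hamiltonian term, so only non-negative powers of $T$ appear. The index formula gives $\sigma^\sharp$ degree $-d$.

\begin{proposition}\label{prop:CC}
The cochain $\sigma^\sharp$ is closed. At $T=1$ it represents $(-1)^\epsilon\CO^*(S(\sigma))$.
\end{proposition}
\begin{proof}
For $d=0$ this is the theorem of \cite{CC}, with the sign found in \cite{To}. We give the argument with the parameter $b$ included.

View $u$ as a section of $D\times X\to D$. Over $D\setminus\{0\}$ this bundle has a second trivialisation, in which the section is
$$v(re^{2\pi it})=\gamma_{b,t}(u(re^{2\pi it})).$$
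In terms of $v$, the boundary condition is still $L$, and the incidence conditions and boundary almost complex structures are the usual ones. Hence colliding boundary points produce the usual bubbles. This includes collisions with the outgoing point, because $\gamma_{b,0}=\gamma_{b,1}=\mathrm{id}$. The ends of the one-dimensional moduli spaces are therefore the broken edges, and they give $\bd\sigma^\sharp=0$.

Now deform the product connection on $D\times X$ linearly to a Hamiltonian connection which is trivial in the second trivialisation outside a small disk around $0$. Since $\gamma_{b,t}(L)=L$, all these connections preserve $\bd D\times L$. Then pinch the boundary of the small disk.

The limit is a sphere carrying the fibration with clutching function $\gamma_b$, attached at $0$ to a disk with the usual data. As $b$ and the section over the sphere vary, the node sweeps out the pseudocycle defining $S(\sigma)$. So the limit computes $\CO^*(S(\sigma))$. The total curvature stays bounded during the deformation, so monotonicity bounds the energy in terms of the index, and bubbles are excluded as before. The rigid solutions of the parametrised problem define a Hochschild cochain whose differential is the difference of the two counts.

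Finally, lift $\gamma_{b,t}|_L$ to the spin bundle, starting from the identity at $t=0$. At $t=1$ the lift is $(-1)^\epsilon$ times the identity, at all points of $B\times L$. Hence the orientations computed from $u$ and from $v$ differ by $(-1)^\epsilon$.
\end{proof}

\subsection{Flow forests and the based loop space}\label{sec:forests}
We now construct $V$ and $\Theta$. The construction is a Morse-theoretic version of Chen's iterated integrals and of Gugenheim's $A_\infty$ de Rham map \cite{Gu}; compare also \cite{Ab11b}.

A \emph{rooted tree} is a planar metric tree with semi-infinite leaves and a root, which is a univalent vertex. Edges may have infinite length, in which case they are broken. A tree whose root edge has length zero is identified with the collection of its branches. A \emph{datum} on a tree is a perturbation of the gradient field along its edges. Given a datum, we consider maps to $L$ which follow this field and whose leaves converge to critical points of $f$.

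Fix a smooth triangulation of $L$ with ordered vertices, one of which is $q$. For each vertex $p$, choose regular data on all trees, with the root mapped to $p$. We require two compatibilities. A part which breaks off carries the data of $\A_0$, and the rest carries the datum of the smaller tree. When the root edge has length zero, the datum is the union of the data of the branches.

Counting rigid trees defines operations on the spaces $V_p(\E)=\E_p$. A one-dimensional moduli space ends when an edge breaks or the root edge shrinks to a point, and these ends give the $A_\infty$ module equations. Put $V=V_q$.

A \emph{forest} over $[0,r]$ is an ordered collection of trees rooted at points $0\le t_1\le\dots\le t_j\le r$. Forests with $k$ leaves form a compact $k$-dimensional polyhedron. Its codimension one faces are glued in pairs: the collapse of an interior edge matches the other resolution of the resulting vertex, and the collapse of a root edge matches a collision of two roots. The remaining boundary consists of forests with a broken edge, and forests with a tree rooted at $0$ or $r$.

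A \emph{decorated path} is a path $c\colon[0,r]\to L$ between vertices, with $r>0$, together with data on all forests over $[0,r]$ such that:
\begin{enumerate}
\item[(i)] a part which breaks off carries the data of $\A_0$, and the rest carries the datum of the smaller forest;
\item[(ii)] a tree rooted at an endpoint carries the datum fixed for that vertex, and deleting it does not change the datum on the other trees.
\end{enumerate}
Decorated paths can be concatenated. Indeed, a forest over the concatenation splits into two forests, and by (ii) it does not matter to which side we assign a tree at the junction.

A piecewise smooth cube of decorated paths defines moduli spaces of flow forests, in which the root at $t_i$ is mapped to $c(t_i)$. Call the cube \emph{regular} if these spaces are cut out transversely over all strata. Faces and products of regular cubes are regular.

The data form an affine space, and (i) and (ii) only prescribe them on boundary strata. By induction on $k$ and generic perturbation on the leaves, a regular decoration of the boundary of a cube of paths therefore extends to the whole cube. It follows that normalised regular cubical chains form a dg category $\PP$, quasi-isomorphic to the chains on the path category of $L$. We write $R=\PP(q,q)\simeq C_{-*}(\Omega L)$.

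For a regular $m$-cube $c$ of paths from $p$ to $p'$, let
$$\Theta^k(c)(x_k,\dots,x_1)\colon(\E_0)_p\to(\E_k)_{p'},\qquad x_i\in\A_0(\E_{i-1},\E_i),$$
count rigid flow forests, weighted by parallel transport. These have $\sum|x_i|=m+k$. In particular $\Theta^0(c)$ is parallel transport if $m=0$, and vanishes otherwise. Thus $\Theta(c)$ is a pre-morphism $V_p\to V_{p'}$ of degree $-m$.

\begin{proposition}\label{prop:theta}
The map $\Theta$ is a cohomologically unital dg functor from $\PP$ to $\A_0$-modules. The resulting $R$--$\A_0$ bimodule $V$ defines a cohomologically full and faithful functor from $\A_0$ to $R$-modules, which takes a local system to its monodromy representation.
\end{proposition}
\begin{proof}
A one-dimensional moduli space of forests ends at the faces of $c$, at broken edges, and at trees rooted at the endpoints. By (i) and (ii), the last two kinds of ends are the terms of the differential of $\Theta(c)$. So $\Theta(\bd c)=\bd\Theta(c)$.

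A rigid forest over a product of cubes is a pair of rigid forests, so $\Theta$ respects composition. A constant loop acts by a quasi-isomorphism which is idempotent in cohomology, hence by the identity.

For a simplex $\tau$ of dimension $m\ge1$, Adams \cite{Ad} constructs an $(m-1)$-cube $\theta_\tau$ of paths from the first to the last vertex of $\tau$. It sweeps out $\tau$ with degree one. Its faces are $\theta_{\bd_i\tau}$ and $\theta_{\tau[0,i]}\cdot\theta_{\tau[i,m]}$ for $0<i<m$. Decorate these cubes by induction on $m$, so that the face relations continue to hold. With the usual signs, put
\begin{equation}\label{eq:F}
F^k(x_k,\dots,x_1)(\tau)=\Theta^k(\theta_\tau)(x_k,\dots,x_1),
\end{equation}
and on a vertex $p$ let $F^k$ be given by the operations of $V_p$.

The identity $\bd\Theta(\theta_\tau)=\Theta(\bd\theta_\tau)$ says that $F$ is an $A_\infty$ functor from $\A_0$ to the dg category of simplicial cochains $C^*(L;\Hom(\E,\E'))$. Indeed, the inner faces of $\tau$, and the terms involving $\Theta^0$, give the simplicial differential. The remaining compositions give the cup product.

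Up to a chain homotopy which removes the perturbation, $F^1(x)(\tau)$ is the intersection number of $\tau$ with the stable manifold of $x$. So $F^1$ is the standard quasi-isomorphism from Morse to simplicial cochains. By Brown's theorem on twisted tensor products \cite{Br}, evaluation on the twisting cochain $\tau\mapsto\theta_\tau$ identifies $\Ext^*_\PP(\E,\E')$ with $H^*(L;\Hom(\E,\E'))$. By \eqref{eq:F}, the functor defined by the bimodule then induces the same map as $F^1$.
\end{proof}

\subsection{Computing the topological part of $\CO^*(S(\sigma))$}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
By Proposition~\ref{prop:CC}, it remains to compute the action of $\sigma^\sharp|_{T=0}$ on $V$. At $T=0$ all disks are constant, so $u$ is a point $p\in L$. A configuration then consists of $b\in B$, a flow tree with one finite edge ending at $p$, and a flow forest along the loop $t\mapsto\gamma_{b,t}(p)$. We call it a \emph{tree with a loop}. When a root of the forest reaches $t=0$ or $t=1$, its tree slides off the loop onto the edge ending at $p$.

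Define a pre-morphism $h\colon V\to V$ by counting rigid trees with a loop, in which the outgoing half-line is replaced by a root edge ending at $q$. At broken edges, use the data already chosen for $\sigma^\sharp$, $V$ and $\A_0$. When the root edge has length zero there are two cases. If it leads to a branching vertex, use the union of the data of the branches. If it leads to the loop, then $p=q$, and we use a regular decoration of the cycle of orbits of $q$. By (ii), these prescriptions agree where they overlap.

The one-dimensional moduli spaces have three kinds of ends.
\begin{enumerate}
\item An edge between the root and the loop breaks. This gives $\sum\mu_V(\dots,\sigma^\sharp(\dots),\dots)$, which is the action of $\sigma^\sharp$ on $V$.
\item Another edge breaks, or the root edge collapses at a branching vertex. This gives $\bd h$.
\item The root edge collapses at the loop. This gives $\Theta$ of the cycle of orbits.
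\end{enumerate}
Hence $\sigma^\sharp|_{T=0}$ acts by $\Theta(z(\sigma))$. The overall sign depends only on $d$ and is $+$ for $d=0$, as the term without inputs shows. We absorb it into the orientation convention for $B$.
\end{proof}

\begin{corollary}\label{cor:conj}
Let $\K=\C$, let $\gamma$ be a single loop, and let $\A$ consist of a rank one local system $\rho$. Identify $\A_0$ with the de Rham algebra of $L$. For closed one-forms $\omega_i$, the class by which $\gamma^\sharp|_{T=0}$ acts on $V$ takes the value
$$\rho(l)\prod_{i=1}^k\int_l\omega_i\qquad\text{on}\qquad\sum_{\pi\in\mathfrak S_k}\omega_{\pi(1)}\otimes\dots\otimes\omega_{\pi(k)}.$$
\end{corollary}
\begin{proof}
The identification is made through $F$ and Gugenheim's quasi-isomorphism \cite{Gu}, which takes iterated integrals over the cubes $\theta_\tau$. By \eqref{eq:F}, on each edge of the triangulation $\Theta$ corresponds to parallel transport times the iterated integral. Both are multiplicative, so the same holds on $l$. The symmetrised tensor is a cocycle in the bar complex, and the shuffle formula evaluates its iterated integral.
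\end{proof}

\begin{remark}
This is the formula conjectured in \cite[Section~4.3]{To}. A model has to be specified, because only the values on bar cocycles are invariant. In characteristic $p$ the symmetrisation of $x^{\otimes p}$ is zero, so the formula cannot hold there, and Theorem~\ref{th:main}(a) takes its place.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
The complex $\A_T$ vanishes in negative degrees and is spanned by $1_L$ in degree zero. So $(\sigma^\sharp)^0$ is zero for $d>0$, and equals $\rho(l)1_L$ for $d=0$. This computes $\CO^0(S(\sigma))$.

Let $1^\sharp$ be the cochain of the constant loop, and put $\phi=\sigma^\sharp-(-1)^\epsilon\lambda\cdot1^\sharp$. Then $\phi^0=0$. A cocycle $y$ of degree $d+1$ reduces to a bar cocycle of length one, on which $\Theta^1$ is a weighted intersection number. So part (a) gives
$$\phi^1(y)=\pm\rho(l)\langle\bar y,l_\sigma\rangle\cdot1_L.$$

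The rest follows \cite{To}. Suppose that at $T=1$ the product of $\phi$ with $\CO^*(Q)$ equals $\bd h$. In length zero this says that $h^0$ is closed. In length one it says that, in cohomology,
$$[h^0,y]=\pm\rho(l)\langle\bar y,l_\sigma\rangle\cdot\CO^0(Q).$$
Rescaling the homogeneous parts of $h^0$ produces a solution of $(*)$.
\end{proof}

\subsection{Smoothness}
We need two algebraic lemmas. The first is a standard property of coconnective algebras; compare \cite{KN}.

\begin{lemma}\label{lem:perfect}
Let $\B$ be a $\Z$-graded dg category over $\K$ with finitely many objects, such that $H^{<0}(\B)=0$ and the identities form a basis of $H^0(\B)$. Let $\mathcal S$ be a module whose cohomology lies in degree zero and is non-zero on every object. If a module $\M$ has cohomology bounded below and $\dim\Ext^*(\M,\mathcal S)<\infty$, then $\M$ is perfect.
\end{lemma}
\begin{proof}
Pass to minimal strictly unital $A_\infty$ models. An operation whose inputs from $\B$ have positive degree raises the degree of the module element. So if $m$ is the lowest degree of a non-zero module $\M$, every $H^0(\B)$-linear map $\M^m\to\mathcal S$ extends by zero to a module map.

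A non-zero element of $\M^m$, supported on one object, defines a map $\mathcal Y\to\M$ from a shifted Yoneda module. By the above, $\Ext^*(\M,\mathcal S)$ surjects onto $\Ext^*(\mathcal Y,\mathcal S)\ne0$. The cone of $\mathcal Y\to\M$ is therefore bounded below and has smaller $\dim\Ext^*(-,\mathcal S)$. After finitely many steps we reach the zero module.
\end{proof}

\begin{lemma}\label{lem:central}
Each $z(\sigma)$ is the image of a class $\zeta(\sigma)\in HH^{-d}(R)$.
\end{lemma}
\begin{proof}
The action $\G\times L\to L$ is a based map restricting to the identity on $L$. It induces a map of $A_\infty$ algebras $C_{-*}(\Omega\G)\otimes R\to R$ extending the identity of $R$. Multiplication by the cycle $\sigma$ in the first factor is then a bimodule endomorphism of $R$.
\end{proof}

Hochschild classes act naturally on modules. For such a class $\eta$ we write $\M/\eta$ for the cone of its action on $\M$, and for a sequence of classes we iterate. We use the following elementary facts.
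\begin{itemize}
\item The class $\eta$ is nilpotent on $\M/\eta$.
\item A natural transformation which is nilpotent on two terms of an exact triangle is nilpotent on the third.
\item An object is split-generated by the cone of any nilpotent endomorphism of it.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Let $d_i$ be the dimension of $\sigma_i$, and write $s_i=\sigma_i^\sharp$ and $\zeta_i=\zeta(\sigma_i)$.

\smallskip\noindent\emph{Step 1. Relations from quantum cohomology.}
Since $QH^*(X)$ is finite-dimensional, $S(\sigma_i)^{2N}$ is a root of a polynomial
$$g_i(x)=x^j(1+c_1x+\dots+c_mx^m),\qquad j\ge1.$$
For any finite $\A$, the class $u_i=T^{2d_i}s_i^{2N}$ has degree zero. So
$$y_i=s_i^{2Nj}(1+c_1u_i+\dots+c_mu_i^m)\in HH^*(\A_T)$$
is homogeneous of even degree. It vanishes at $T=1$, because $\CO^*$ is a ring map. At $T=0$ it equals $P_i(s_i)$, where $P_i(x)=g_i(x^{2N})$ if $d_i=0$, and $P_i(x)=x^{2Nj}$ if $d_i>0$. The polynomials $P_i$ are non-zero and do not depend on $\A$.

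\smallskip\noindent\emph{Step 2. The choice of $\A$.}
Put $\eta_i=P_i(\zeta_i)$ and $\eta=(\eta_1,\dots,\eta_r)$. The algebra generated by the $\zeta_i$ is graded commutative and Noetherian. By (F), $H^*(R/\eta)$ is a finitely generated module over it. This module is killed by a power of each $P_i(\zeta_i)$, so it is finite-dimensional. By its Postnikov tower, $R/\eta$ is a finite iterated extension of shifted irreducible representations of $\pi_1(L)$. Let $\mathbf E$ be the finite set of those which occur.

Suppose $\E$ is irreducible with $HF^*(\E,\E)\ne0$, and let $d_i=0$. The length zero term of $y_i$ on $\E$ has degree zero. By (a), it is the scalar by which $P_i(z(\sigma_i))$ acts on $\E_q$. It vanishes in $HF^*(\E,\E)$, so this scalar is zero. Hence $\E_q$ is a simple module over
$$H^0(R/\eta)=\K[\pi_1(L)]\big/\big(P_i(z(\sigma_i)):d_i=0\big),$$
and therefore $\E\in\mathbf E$. This proves the finiteness claim. From now on let $\A$ consist of the members of $\mathbf E$ with obstruction number $w$. Its inclusion in $\LL_w$ omits only zero objects.

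\smallskip\noindent\emph{Step 3. Perfectness at $T=0$.}
We claim that $V/y$ is a perfect $\A_0$-module, where $y=(y_1,\dots,y_r)$ is reduced modulo $T$.

First consider $V/\eta$, which is a shift of $\RHom_R(R/\eta,V)$. For $\E\in\mathbf E$, the module $\RHom_R(\E_q,V)$ is a Yoneda module if $w(\E)=w$, by Proposition~\ref{prop:theta}. Otherwise it is acyclic, by Lemma~\ref{lem:orth}. So $V/\eta$ is perfect over $\A_0$, and hence so is $(V/\eta)/y$.

The classes $\eta_i$ and $y_i$ act on opposite sides of $R$--$\A_0$ bimodules. Thus they commute, and $(V/\eta)/y\simeq(V/y)/\eta$. By (a), $\eta_i-y_i$ vanishes as an endomorphism of the $\A_0$-module $V$. It is therefore nilpotent on the $\A_0$-module underlying any bimodule built from $V$ by cones.

Each $y_i$ is nilpotent on any bimodule built from $V/y$. It follows that $\eta_{j+1}$ is nilpotent on the $\A_0$-module $(V/y)/(\eta_1,\dots,\eta_j)$ for every $j$. So $V/y$ is split-generated by the perfect module $(V/y)/\eta$, as claimed.

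\smallskip\noindent\emph{Step 4. Deforming to $T=1$.}
Replace $\A_T$ by an equivalent dg category over $\K[T]$, and put $\B=\A_T\otimes^{\mathbb L}_{\K[T]}\A_T^{op}$. By Schur's lemma, and since $|T|\ge2$, the category $\B$ satisfies the hypothesis of Lemma~\ref{lem:perfect}.

Let $\mathcal D$ be the diagonal bimodule of $\A_T$. Put $\M=\mathcal D/y$ and $\mathcal S=\Hom_\K(V,V)$, with $T$ acting on $\mathcal S$ by zero. The cohomology of $\M$ is bounded below. By adjunction,
$$\Ext^*_\B(\M,\mathcal S)\cong\Ext^*_{\A_0}(V/y,V),$$
which is finite-dimensional by Step 3. So $\M$ is perfect, and it remains perfect at $T=1$. There all the $y_i$ vanish, so $\M$ becomes a direct sum of shifts of the diagonal. Hence $\A$ is smooth.

Theorem~\ref{th:auto} now provides an idempotent with the required properties. An idempotent of $HH^*(\A)$ whose length zero term vanishes in cohomology splits off an acyclic summand of the diagonal, so it is zero. This shows that the idempotent provided is $e_w$.
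\end{proof}

\section{The closed-open map for homogeneous Lagrangians}
In this section we prove Theorem~\ref{th:homog}, and then discuss formality. Let $L=G/H$.

\subsection{Finiteness and nilpotence}
The algebra $H_*(\Omega G)$ is commutative and finitely generated \cite{Bo}, and its generators can be represented by smooth families \cite{BS}. There is a principal fibration $\Omega G\to\Omega L\to H$. A finite cell decomposition of $H$ gives a spectral sequence converging to $H_*(\Omega L)$, whose first page is a finitely generated free $H_*(\Omega G)$-module. Since $H_*(\Omega G)$ is Noetherian, (F) follows.

Let $e$ be a primitive idempotent, so that $eQH^*(X)$ is local. If $e\I$ is not nilpotent, then $e*S(\sigma)$ is invertible in this ring for some family $\sigma$ of positive dimension. But $\sigma^\sharp$ has negative degree, so $\CO^0(S(\sigma))=0$ on every object. Hence $\CO^0(e)=0$, and $e$ occurs in no $e_w$. It remains to prove the converse.

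\subsection{The moment correspondence}
Let $\mu$ now denote the moment map. It is constant on $L$, and we normalise it to vanish there. Along $L$ we have $\ker d\mu=(TL)^\omega=TL$, so $L$ is open and closed in $\mu^{-1}(0)$. This level set is connected \cite{Ki}, so $\mu^{-1}(0)=L$. The reduced space is thus a point, and $X$ is simply connected by \cite{Li}.

Let $Y=T^*G\times X\times X$, with the signs of the symplectic forms chosen so that
$$C=\{(g,\mu(x),x,gx):g\in G,\ x\in X\}$$
is Lagrangian. Write $Z\subset T^*G$ for the zero section and $\Delta\subset X\times X$ for the diagonal. Orientations use the background class $w_2(X)$ on one factor. The choice of relative spin structure on $L\times L$ will not matter, because it can be absorbed into a local system.

We use two known results. First, the derived wrapped Fukaya category of $T^*G$ is equivalent to the category of perfect modules over $R_G=C_{-*}(\Omega G)$ \cite{Ab11a}. The fibre $T_1^*G$ corresponds to $R_G$, and the zero section $Z_\chi$ with a rank one local system $\chi$ corresponds to a one-dimensional module. Second:

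\begin{theorem}[Evans--Lekili \cite{EL19}, Chow \cite{Ch}]\label{th:moment}
The assignment $K\mapsto HF^*(K\times\Delta,C)$ extends to a cohomological functor from the derived wrapped Fukaya category of $T^*G$ to $QH^*(X)$-modules. Its value on $T_1^*G$ is $QH^*(X)$, on which $H^*(R_G)$ acts through $S$.
\end{theorem}

This is the quilted Floer cohomology of $\Delta$ with the image of $K$ under the functor $\mathfrak C$ of \cite{EL19}, whose construction uses no hypothesis on stabilisers or torsion. The identification of the action with $S$ is due to Chow.

\begin{lemma}\label{lem:nonzero}
Let $e$ be a primitive idempotent with $e\I$ nilpotent. Then $e\cdot HF^*(Z_\chi\times\Delta,C)\ne0$ for some $\chi$.
\end{lemma}
\begin{proof}
Let $\mathbf h$ be $e$ times the functor of Theorem~\ref{th:moment}. The map from $H_*(\Omega G)$ to the residue field of $eQH^*(X)$ kills all positive degrees. It is therefore given by a character of $\pi_1(G)$. Let $\eta_1,\dots,\eta_r$ be homogeneous generators of its kernel. They act naturally on $R_G$-modules, by the proof of Lemma~\ref{lem:central} applied to the action of $G$ on itself.

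Each $\eta_i$ is nilpotent on $\mathbf h(R_G)=eQH^*(X)\neq0$, hence on $\mathbf h(\M_j)$, where $\M_j=R_G/(\eta_1,\dots,\eta_j)$. If $\mathbf h(\M_{j+1})=0$, then $\eta_{j+1}$ is also invertible on $\mathbf h(\M_j)$, which forces $\mathbf h(\M_j)=0$. By induction, $\mathbf h(\M_r)\ne0$.

The module $\M_r$ has finite-dimensional cohomology, and $\pi_1(G)$ acts on all its composition factors by our character. So it is an iterated extension of shifts of a single $Z_\chi$, and $\mathbf h(Z_\chi)\ne0$.
\end{proof}

\subsection{Factoring through the orbit}
Put $K_1=Z_\chi\times\Delta$ and $K_2=C$; both have obstruction number zero. Put $\Lambda=Z\times L\times L$. For a local system $\E$ on $L\times L$, let $\Lambda_\E$ denote $\Lambda$ equipped with $\chi\boxtimes\E$.

\begin{proposition}\label{prop:factor}
There is a finite set of irreducible local systems $\E$ on $L\times L$, with obstruction number zero, for which the following holds. If $\B$ is the full subcategory formed by the $\Lambda_\E$, then composition gives a quasi-isomorphism
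\begin{equation}\label{eq:factor}
CF^*(-,K_2)\otimes_\B CF^*(K_1,-)\to CF^*(K_1,K_2).
\end{equation}
\end{proposition}
\begin{proof}
The three Lagrangians are compact and $Y$ is convex at infinity, so all curves stay in a compact set. We use the pearl model for clean intersections \cite{AD}, and only polygons whose boundary conditions occur in the order $K_1,\Lambda,\dots,\Lambda,K_2$.

\smallskip\noindent\emph{Step 1. Constant polygons.}
Inside $\Lambda=G\times L\times L$ we have
$$M_1=\Lambda\cap K_1=\{(g,x,x)\},\qquad M_2=\Lambda\cap K_2=\{(g,x,gx)\}.$$
Since $\mu^{-1}(0)=L$, the intersection $K_1\cap K_2$ equals $M_{12}=M_1\cap M_2$. All three intersections are clean, because $\ker d\mu=TL$ along $L$.

Let $p\colon\Lambda\to L\times L$ be the projection. Then $M_1$ is the preimage of the diagonal $\Delta_L$, and $p|_{M_2}$ is a fibre bundle with fibre $H$. In particular, $M_1$ and $M_2$ are transverse in $\Lambda$.

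At a point of $M_{12}$, the space $TY$ therefore splits into symplectic planes in which the triple $(TK_1,T\Lambda,TK_2)$ is $(\R,\R,\R)$, $(i\R,\R,\R)$ or $(\R,\R,i\R)$. For a constant polygon, planes of the first type contribute index one, and the others contribute index zero. So the linearised operator has index $\dim M_{12}$. By the energy identity its kernel is $TM_{12}$, so it is onto. The same holds for constant polygons omitting $K_1$ or $K_2$, with $M_2$ or $M_1$ in place of $M_{12}$.

\smallskip\noindent\emph{Step 2. Reduction to $T=0$.}
We have $\pi_1(K_i,M_i)=\pi_1(X,L)=0$. So a boundary arc of a polygon on $K_i$ can be homotoped into $M_i$, within $K_i$ and relative to its ends. This turns the polygon into a disk with boundary on $\Lambda$, of the same area.

Along $M_i$, the bundle $TK_i$ is obtained from $T\Lambda$ by rotating the directions normal to $M_i$ through a right angle. Hence the index of the polygon exceeds that of a constant one by the Maslov index of this disk. As $\Lambda$ is monotone, the excess is a positive multiple of $N$ for every non-constant holomorphic polygon.

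Thus \eqref{eq:factor} lifts to a graded map over $\K[T]$, with all generators graded by their Morse index. Both sides have cohomology bounded below. For the left side, this follows by computing with the reduced bar complex of minimal models, as $\B_T$ has no negative cohomology and $H^0(\B_T)$ is spanned by the identities. If the map is a quasi-isomorphism at $T=0$, then $T$ acts invertibly on the cohomology of its cone. That cohomology is bounded below, so it vanishes. It is therefore enough to work at $T=0$.

\smallskip\noindent\emph{Step 3. A topological computation.}
By Step 1, the operations at $T=0$ count flow trees. Each edge lies in $\Lambda$, $M_1$, $M_2$ or $M_{12}$, according to the two objects it separates. These submanifolds increase from the root to the leaves.

Triangulate $\Lambda$ with the $M$'s as subcomplexes. The construction of Section~\ref{sec:forests} then applies: we attach forests to the paths in a simplex of the submanifold given by the two outermost objects. Formula \eqref{eq:F} identifies $\B_0$ with $C^*(\Lambda;\Hom(\E,\E'))$, and the three complexes in \eqref{eq:factor} with
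$$C^*(M_2;\E^\vee\otimes o_2),\qquad C^*(M_1;o_1\otimes\E),\qquad C^*(M_{12};o_1\otimes o_2),$$
with composition given by restriction and cup product. Here $o_1$ and $o_2$ are rank one local systems which account for orientations and for $\chi$. The system $o_1$ is pulled back from $\Delta_L$, because $K_1$ and $\Lambda$ have the same first factor.

Let $\B'$ be the category $C^*(L\times L;\Hom(\E,\E'))$. By the K\"unneth formula, the $\B_0$-module $C^*(M_1;o_1\otimes-)$ is induced from the $\B'$-module $C^*(\Delta_L;o_1\otimes-)$ along $p^*$. Let $\F$ be the derived push-forward of $o_2$ along the bundle $M_2\to L\times L$. Since $M_{12}$ is the restriction of this bundle to $\Delta_L$, our map becomes the evaluation map
\begin{equation}\label{eq:eval}
\RHom_{L\times L}(-,\F)\otimes_{\B'}C^*(\Delta_L;o_1\otimes-)\to C^*(\Delta_L;o_1\otimes\F).
\end{equation}

The fibre $H$ is compact, so $\F$ is a finite iterated extension of shifted irreducible local systems. We choose our set to consist of those among them with obstruction number zero. Both sides of \eqref{eq:eval} are exact in $\F$, so we may replace $\F$ by one of these irreducible systems $\E$.

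If $w(\E)=0$, then \eqref{eq:eval} is a quasi-isomorphism by the Yoneda lemma. Otherwise the left side vanishes by Lemma~\ref{lem:orth}. The right side then vanishes by the same argument, applied to the pair $(\Delta,L\times L)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:homog}]
Let $e\I$ be nilpotent, and choose $\chi$ by Lemma~\ref{lem:nonzero}. The idempotent $e\in HF^*(\Delta,\Delta)$ acts on $K_1$, and \eqref{eq:factor} is natural in $K_1$. If $e$ vanished on every $HF^*(K_1,\Lambda_\E)$, it would split off an acyclic summand of the module $CF^*(K_1,-)$. It would then vanish on $HF^*(K_1,K_2)$, contrary to the choice of $\chi$.

So $e\cdot HF^*(K_1,\Lambda_\E)\ne0$ for some irreducible $\E=\E_1\boxtimes\E_2$. By the K\"unneth formula and unfolding along $\Delta$, this group is
$$H^*(G)\otimes\big(e\cdot HF^*((L,\E_1^\vee),(L,\E_2))\big),$$
possibly after twisting $\E_1$ by a sign character. Here $e$ acts through $\CO^0(e)$ on $(L,\E_2)$. Thus $\CO^0(e)\ne0$, and $e$ occurs in $e_{w(\E_2)}$.

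Finally, $\bigcap_m\I^m$ is the sum of the local summands on which $\I$ is not nilpotent. This gives the statement about kernels.
\end{proof}

\subsection{An application to non-formality}

\begin{corollary}
Assume \textup{(F)}. Then $\LL_w$ is formal if and only if its cohomology algebra is semisimple as an ungraded algebra. In particular, in characteristic $2$ the Fukaya $A_\infty$ algebra of $\R P^n\subset\C P^n$, $n\ge2$, is formal if and only if $n$ is even.
\end{corollary}
\begin{proof}
Let $A$ be the cohomology algebra. It is finite-dimensional by Theorem~\ref{th:main}(c), and Frobenius by Poincar\'e duality. If $\LL_w$ is formal, then $A$ is smooth, so it has finite projective dimension as a bimodule. Its enveloping algebra is self-injective, so $A$ is a projective bimodule. Thus $A$ is separable, and hence semisimple.

Conversely, a semisimple algebra over $\K$ is separable. It has no Hochschild cohomology of positive length, so it is intrinsically formal. For $\R P^n$ we have $A=\K[u]/(u^{n+1}-1)$, which is semisimple exactly when $n+1$ is odd.
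\end{proof}

The case $n\equiv1\pmod4$ is \cite[Proposition~1.3]{To}. An analogous non-formality result for the quantum cohomology of toric varieties is proved in \cite{EL19}.

\end{document}
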